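\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lipvol}[1]{\norm{#1}_{\mathrm{Lip}}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ricci}
\DeclareMathOperator{\id}{id}
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\title[Averages of fundamental cycles]{Averages of fundamental cycles and
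degree theorems for non-positively curved manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the proportionality principle of L\"oh and Sauer
for the Lipschitz simplicial volume. On a fixed locally finite set of
simplices, fundamental cycles are the solutions of a system of linear
equations, and so they can be averaged. This removes measure homology,
smooth simplices and the integration of forms from the argument. The same
system of equations yields their product inequality. We also derive their
degree theorems, without an upper curvature bound on the domain, and their
vanishing theorem in $\bbQ$-rank at least~$3$, without the
vanishing-finiteness theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

\noindent
A \emph{degree theorem} is an inequality of the form
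\[ \abs{\deg f}\cdot\vol(M)\le C_n\cdot\vol(N) \]
for a class of proper maps $f\colon N\to M$ between Riemannian
$n$-manifolds. Gromov~\cite{gromov} obtains such inequalities by comparing
both sides with the \emph{simplicial volume}~$\norm M$, the infimum of the
$\ell^1$-norms~$\abs c_1$ of the locally finite real fundamental cycles~$c$
of~$M$. L\"oh and Sauer~\cite{ls} extended this method to non-compact,
non-positively curved targets. The purpose of this article is to give
simpler proofs of their theorems, above all of the proportionality principle
on which the extension rests.

\emph{Throughout, manifolds are connected, oriented and of positive
dimension, and they have no boundary unless one is mentioned. Riemannian
metrics are complete. Locally symmetric spaces of non-compact type carry the
metric defined by the Killing form. Chains have real coefficients.}

\subsection{Main results}

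The ordinary simplicial volume is of no use for many non-compact targets:

\begin{theorem}[Vanishing theorem {\cite[Theorem~1.1]{ls}}]\label{thm:vanishing}
Let $\mathbf G$ be a semi-simple, center-free $\bbQ$-group without compact
factors, let $X$ be the symmetric space of~$\mathbf G(\bbR)$, and let
$\Gamma$ be a torsion-free arithmetic lattice of~$\mathbf G$ of $\bbQ$-rank
at least~$3$. Then $\norm{\Gamma\bs X}=0$.
\end{theorem}

The original proof constructs amenable coverings of small multiplicity and
applies Gromov's vanishing-finiteness theorem. Ours uses the mapping theorem
and a telescoping sum instead. The invariant that does lead to degree
theorems is the following.

\begin{definition}
A locally finite chain~$c$ on a Riemannian manifold~$M$ is \emph{Lipschitz}
if the supremum~$\Lip(c)$ of the Lipschitz constants of its simplices is
finite. The \emph{Lipschitz simplicial volume}~$\lipvol M\in[0,\infty]$ is
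the infimum of~$\abs c_1$ over the Lipschitz fundamental cycles~$c$ of~$M$.
\end{definition}

Clearly $\norm M\le\lipvol M$. The central result is:

\begin{theorem}[Proportionality principle {\cite[Theorem~1.5]{ls}}]\label{thm:prop}
If $M$ and $N$ are non-positively curved Riemannian manifolds of finite
volume with isometric universal covers, then
\[ \frac{\lipvol M}{\vol(M)}=\frac{\lipvol N}{\vol(N)}. \]
\end{theorem}

For closed manifolds this goes back to Gromov~\cite{gromov} and
Thurston~\cite{thurston}. The proof in~\cite{ls} smears each simplex of a
cycle on~$M$ into a measure on the $C^1$-simplices of~$N$. It then builds a
discrete version of the smeared cycle, in the spirit of Benedetti and
Petronio~\cite{bp}. Most of the effort goes into finding the homology class
of the result. This takes a Lipschitz version of measure homology, a Borel
chain homotopy between the two smearings, and a theorem on integrating the
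volume form over infinite cycles. Strza{\l}kowski~\cite{strz} relaxed the
curvature assumption and Franceschini~\cite{franceschini} removed it, by
combining measure homology with more elaborate straightenings. We treat only
the non-positively curved case.

The cycle that we construct is, up to a scalar, the discrete smearing
of~\cite{ls}. The simplification comes from the order of the operations. We
lift the \emph{whole} cycle to the universal cover, move it by an isometry,
and round its vertices to a net. Each such cycle is fundamental, hence so is
their average, and there is no class left to identify. The ratio of the
volumes appears only when we estimate the norm, through Fubini's theorem.

Related ideas occur in several places. Bader, Furman and Sauer~\cite{bfs}
and L\"oh and Pagliantini~\cite{lp} transfer cycles between closed manifolds
along measure equivalence couplings. Parametrised fundamental cycles are
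viewed as families of fundamental cycles of the universal cover
in~\cite[Lemma~2.5]{flps}. Bucher, Kim and Kim~\cite{bkk} avoid measure
homology for certain locally symmetric spaces of $\bbQ$-rank~$1$ by
averaging cochains in continuous bounded cohomology.

\begin{theorem}[Product inequality {\cite[Theorem~1.7]{ls}}]\label{thm:product}
If $M$ and $N$ are non-positively curved Riemannian manifolds, then
\[ \lipvol M\cdot\lipvol N\le\lipvol{M\times N}. \]
\end{theorem}

As in~\cite{gromov,ls}, the proof combines duality with the cross-product,
and the use of a product of nets is taken from~\cite{ls}. However, we round
first and dualize afterwards. Finitely supported cochains then suffice. The
Lipschitz homology and cohomology theories of~\cite{ls}, and the theorems
comparing them with the usual ones, are not needed.

\subsection{Degree theorems}

The remaining ingredient is an upper bound in terms of the volume of the
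domain. We prove it directly in Section~\ref{sec:volume}.

\begin{proposition}\label{prop:volume}
For every~$n$ there is $E_n>0$ with the following property. Let
$f\colon N\to M$ be a proper Lipschitz map of non-zero degree between
Riemannian $n$-manifolds with $\Ric(N)\ge-(n-1)$ and $\sec(M)\le0$. Then
\[ \abs{\deg f}\cdot\lipvol M\le E_n\cdot\vol(N). \]
\end{proposition}

The next theorem contains both degree theorems of L\"oh and
Sauer~\cite[Theorems~1.10 and~1.13]{ls}, who assume in addition that
$\sec(N)\le1$.

\begin{theorem}[Degree theorem]\label{thm:degree}
For every~$n$ there is $C_n>0$ with the following property. Let
$M=M_1\times\dots\times M_m$ be a Riemannian $n$-manifold of finite volume.
Suppose that each~$M_i$ is locally symmetric of non-compact type, or has
dimension at least~$2$ and satisfies $-k\le\sec(M_i)\le-1$ for some~$k$. Let
$N$ be a Riemannian $n$-manifold with $\Ric(N)\ge-(n-1)$. Then every proper
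Lipschitz map $f\colon N\to M$ satisfies
\[ \abs{\deg f}\le C_n\cdot\frac{\vol(N)}{\vol(M)}. \]
\end{theorem}

\begin{proof}
We use the same positivity results as~\cite{ls}. For a negatively curved
factor, the theorem of Gromov and Thurston~\cite[Section~0.3]{gromov} bounds
$\norm{M_i}/\vol(M_i)$ below by a positive constant depending only on the
dimension. For a locally symmetric factor, there is a closed manifold~$M_i'$
with the same universal cover~\cite{borel}, and closed locally symmetric
spaces of non-compact type have positive simplicial
volume~\cite{lafontschmidt,bucher}. By Theorem~\ref{thm:prop}, the ratio
$\lipvol{M_i}/\vol(M_i)$ is therefore positive and depends only on the
universal cover. There are finitely many such covers in each dimension.

Hence there is $d_n\in(0,1]$ with $\lipvol{M_i}\ge d_n\vol(M_i)$ for
all~$i$. Theorem~\ref{thm:product} gives $\lipvol M\ge d_n^{\,n}\vol(M)$,
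and Proposition~\ref{prop:volume} finishes the proof.
\end{proof}

\subsection*{Organization of this work}

Section~\ref{sec:rounding} sets up averaging and rounding. The product
inequality is proved in Section~\ref{sec:product}, the proportionality
principle in Section~\ref{sec:prop}, the volume estimate in
Section~\ref{sec:volume}, and the vanishing theorem in
Section~\ref{sec:vanishing}. These four sections are independent of each
other, and no result of~\cite{ls} is used. In particular,
Sections~\ref{sec:rounding} and~\ref{sec:prop} contain the complete proof of
Theorem~\ref{thm:prop}.

\section{Averaging and rounding of fundamental cycles}\label{sec:rounding}

\noindent
We regard a chain~$c$ as a function $\sigma\mapsto c(\sigma)$ on singular
simplices. A set of simplices is \emph{locally finite} if each compact set
meets only finitely many of them. The vertices of the Euclidean standard
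simplex~$\Delta^k$ are $e_0,\dots,e_k$. A \emph{fundamental domain} is a
Borel set that meets every orbit exactly once.

\subsection{The equations of a fundamental cycle}

Let $M$ be an $n$-manifold and $x\in M$. A locally finite $n$-cycle is
fundamental if and only if it restricts to the local orientation in
$H_n(M,M-x)\cong\bbR$. Choose a singular cocycle $u\in C^n(M,M-x)$ that
takes the value~$1$ on this class. We call $u$ an \emph{orientation cocycle}
at~$x$; it vanishes on all simplices that miss~$x$. Thus a locally finite
$n$-chain~$c$ is a fundamental cycle if and only if
\begin{equation}\label{eq:fund}
  \partial c=0\qquad\text{and}\qquad\langle u,c\rangle=1.
\end{equation}

\begin{lemma}[Averaging]\label{lem:average}
Let $A$ be a locally finite set of $n$-simplices in~$M$. Let $(c_\omega)$ be
a family of fundamental cycles supported on~$A$, indexed by a probability
space, such that each function $\omega\mapsto c_\omega(\sigma)$ is
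integrable. Then $z(\sigma):=\int c_\omega(\sigma)\,d\omega$ defines a
fundamental cycle supported on~$A$.
\end{lemma}

\begin{proof}
For chains supported on~$A$, condition~\eqref{eq:fund} is a system of linear
equations, each of which involves only finitely many coefficients. Integrate
these equations.
\end{proof}

Let $p\colon U\to M=\Gamma\bs U$ be the universal covering. The \emph{lift}
of a chain~$c$ on~$M$ is given by $\tilde c(\sigma):=c(p\circ\sigma)$.
Lifting is a bijection from the locally finite chains on~$M$ to the
$\Gamma$-invariant locally finite chains on~$U$. It commutes with~$\partial$
and takes the fundamental class to the fundamental class, so $c$ is a
fundamental cycle if and only if $\tilde c$ is. For any fundamental
domain~$D$ of~$\Gamma$,
\begin{equation}\label{eq:norm}
  \abs c_1=\sum_{\sigma(e_0)\in D}\abs{\tilde c(\sigma)}.
\end{equation}
If $M$ is Riemannian, then the simplices of~$\tilde c$ have diameter at most
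$\sqrt2\,\Lip(c)$.

\subsection{Geodesic simplices}

From now on let $M$ be non-positively curved. Then any two points
$x,y\in U$ are joined by a unique geodesic $[x,y]\colon[0,1]\to U$, balls
are convex, and
\[ d\bigl([x,y](t),[x',y](t)\bigr)\le(1-t)\,d(x,x') \]
by the CAT$(0)$ inequality~\cite[Chapters~II.1 and~II.2]{bh}. The
\emph{geodesic simplex} $[x_0,\dots,x_k]$ is defined by induction: it sends
$(1-t)s+te_k$, where $s\in\Delta^{k-1}$, to
$\bigl[[x_0,\dots,x_{k-1}](s),x_k\bigr](t)$. Its faces are the geodesic
simplices obtained by omitting a vertex, and it lies in every convex set
that contains its vertices.

\begin{lemma}\label{lem:lipschitz}
If $d(x_i,x_j)\le R$ for all $i,j$, then $\sigma=[x_0,\dots,x_k]$ is
$3^kR$-Lipschitz.
\end{lemma}

\begin{proof}
Suppose that $[x_0,\dots,x_{k-1}]$ is $L$-Lipschitz. For $y=(1-t)s+te_k$ and
$y'=(1-t')s'+t'e_k$ we have
\[ d\bigl(\sigma(y),\sigma(y')\bigr)\le(1-t)L\abs{s-s'}+R\abs{t-t'}. \]
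Now $\abs{t-t'}\le\abs{y-y'}$, and $(1-t)(s-s')=(y-y')-(t-t')(e_k-s')$ has
length at most $3\abs{y-y'}$. So $\sigma$ is $(3L+R)$-Lipschitz, and
induction gives the constant $(3^k-1)R/2$.
\end{proof}

\subsection{Rounding to a net}

The following form of Thurston's straightening is the one used
in~\cite{ls}.

\begin{definition}
A \emph{rounding} for $M=\Gamma\bs U$ is a $\Gamma$-equivariant Borel map
$r\colon U\to T$, where $T\subset U$ is $\Gamma$-invariant and locally
finite, such that $b:=\sup_x d(x,r(x))$ is finite. For a singular
$k$-simplex~$\sigma$ in~$U$ we put
\[ r_\#\sigma:=\bigl[r(\sigma(e_0)),\dots,r(\sigma(e_k))\bigr]. \]
We write $A^k_R$ for the set of geodesic $k$-simplices whose vertices lie
in~$T$ and have mutual distances at most~$R$, and $A^k_R(M)$ for the set of
their projections to~$M$.
\end{definition}

Roundings with $b\le1$ exist. Let $T$ be the preimage of a maximal
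$1$-separated subset of~$M$, and enumerate~$T$. Send each point of a
fundamental domain to the first point of~$T$ at distance at most~$1$, and
extend equivariantly.

A simplex in~$A^k_R$ that meets a compact set has all its vertices within
distance~$R$ of that set. Hence $A^k_R$ and $A^k_R(M)$ are locally finite.
By Lemma~\ref{lem:lipschitz}, \emph{every chain supported on one of these
sets is Lipschitz}.

\begin{lemma}[Rounding]\label{lem:round}
If $c$ is a fundamental cycle of~$U$ whose simplices have diameter at
most~$\ell$, then $r_\#c$ is a fundamental cycle of~$U$ supported
on~$A^n_{\ell+2b}$.
\end{lemma}

\begin{proof}
The map~$r_\#$ and the geodesic homotopies from~$\sigma$ to~$r_\#\sigma$ are
compatible with faces. Subdividing prisms therefore gives an operator~$P$
with $\partial P+P\partial=r_\#-\id$. If $\sigma$ occurs in~$c$, then the
homotopy stays in the closed ball of radius $\ell+b$ around~$\sigma(e_0)$.
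So $r_\#c$ and $Pc$ are locally finite sums, and $r_\#c=c+\partial Pc$. The
claim about the support is the triangle inequality.
\end{proof}

\section{Proof of the product inequality}\label{sec:product}

\noindent
We dualize the equations~\eqref{eq:fund} on each factor and then multiply
the resulting cocycles.

\subsection{Duality on a net}

Let $M$ be a non-positively curved $m$-manifold. Fix a rounding, a number
$R>0$, and an orientation cocycle~$u$ at a point~$x$. The sets $A^*_R(M)$
are locally finite and closed under taking faces. So the finitely supported
functions on them form a cochain complex~$C^*_R(M)$, and $u$ restricts to a
cocycle in~$C^m_R(M)$. Using the supremum norm on~$C^m_R(M)$, put
\[ \alpha_R(M):=\inf\bigl\{\norm{u+\delta h}_\infty;\ h\in C^{m-1}_R(M)\bigr\}. \]

\begin{lemma}\label{lem:duality}
If $\alpha_R(M)>0$, then $\lipvol M\le1/\alpha_R(M)$.
\end{lemma}

\begin{proof}
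By the Hahn--Banach theorem there is a functional of norm $1/\alpha_R(M)$
on~$C^m_R(M)$ that vanishes on coboundaries and takes the value~$1$ on~$u$.
It is given by a chain~$z$ supported on~$A^m_R(M)$ with
$\abs z_1=1/\alpha_R(M)$. This chain is Lipschitz and
satisfies~\eqref{eq:fund}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $m=\dim M$ and $n=\dim N$. Choose roundings for~$M$ and~$N$; their
product is a rounding for~$M\times N$. We may assume that
$\lipvol{M\times N}<\infty$. Let $c$ be a Lipschitz fundamental cycle
of~$M\times N$ of finite norm. Lifting, rounding and projecting does not
increase the norm, so by Lemma~\ref{lem:round} we may assume that $c$ is
supported on $A^{m+n}_R(M\times N)$ for some~$R$.

The projections to the factors map $A^*_R(M\times N)$ into $A^*_R(M)$ and
$A^*_R(N)$. For $f\in C^i_R(M)$ and $g\in C^j_R(N)$ we can therefore form
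the usual cross-product
\[ (f\times g)(\sigma)
   =f\bigl(\pi_M\circ\sigma|_{[e_0,\dots,e_i]}\bigr)\cdot
    g\bigl(\pi_N\circ\sigma|_{[e_i,\dots,e_{i+j}]}\bigr). \]
If this value is non-zero, then $\sigma(e_i)$ lies in a finite set
determined by~$f$ and~$g$. Hence $f\times g\in C^{i+j}_R(M\times N)$.

Let $u$ and $v$ be orientation cocycles at $x\in M$ and $y\in N$. We claim
that $\langle u\times v,c\rangle=\pm1$. Let $c'$ be the part of~$c$ formed
by the simplices that meet both $\{x\}\times N$ and $M\times\{y\}$. It is
finite because the diameters of the simplices are bounded. Each simplex of
$c-c'$ lies in $V=(M-x)\times N$ or in $V'=M\times(N-y)$, and $u\times v$
vanishes on such simplices. Thus $c'$ is a cycle in
\[ C_*(M\times N)/\bigl(C_*(V)+C_*(V')\bigr). \]
This complex computes $H_*(M\times N,M\times N-(x,y))$, and $c'$ represents
the local orientation. The cocycle $u\times v$ represents the relative
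cross-product of $[u]$ and~$[v]$, which takes the value~$\pm1$ on the local
orientation by the K\"unneth formula. This proves the claim.

For $h\in C^{m-1}_R(M)$ and $k\in C^{n-1}_R(N)$, the Leibniz rule shows that
$(u+\delta h)\times(v+\delta k)$ differs from $u\times v$ by the coboundary
of a finitely supported cochain. Hence
\[ 1=\bigl|\langle(u+\delta h)\times(v+\delta k),c\rangle\bigr|
    \le\norm{u+\delta h}_\infty\cdot\norm{v+\delta k}_\infty\cdot\abs c_1, \]
and so $1\le\alpha_R(M)\cdot\alpha_R(N)\cdot\abs c_1$. By
Lemma~\ref{lem:duality}, both $\lipvol M$ and $\lipvol N$ are finite, and
their product is at most~$\abs c_1$.
\end{proof}

\section{Proof of the proportionality principle}\label{sec:prop}

\noindent
We first compare the two fundamental groups by counting mass, and then
average the rounded translates of a fundamental cycle.

\begin{setup}\label{setup}
Let $M=\Gamma\bs U$ and $N=\Lambda\bs U$ be as in Theorem~\ref{thm:prop},
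with orientations induced from~$U$, and let $n=\dim U$. Let $G$ be the group
of orientation-preserving isometries of~$U$. It is a second countable,
locally compact group that acts properly on~$U$ and contains $\Gamma$
and~$\Lambda$.
\end{setup}

\subsection{Mass transport}

The next lemma is an instance of the classical unfolding of integrals over
$G/\Gamma$, also known as the mass transport principle. Its proof includes
the fact that $\Gamma$ is a lattice.

\begin{lemma}\label{lem:transport}
There is a $G$-invariant probability measure on~$G/\Gamma$ with the
following property. If $D,E\subset U$ are fundamental domains for $\Gamma$
and~$\Lambda$, and $\nu$ is a $\Gamma$-invariant, locally finite Borel
measure on~$U$, then
\[ \int_{G/\Gamma}\nu(g^{-1}E)\,dg=\frac{\vol(N)}{\vol(M)}\cdot\nu(D). \]
\end{lemma}

\begin{proof}
Let $\mu$ be a right Haar measure on~$G$. Let $F$ be a fundamental domain
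for the right action of~$\Gamma$ on~$G$, for example
$\{g;\ g^{-1}x_0\in D\}$ for some $x_0\in U$. For a Borel set $B\subset U$
we have
$\nu(g^{-1}B)=\sum_{\gamma\in\Gamma}\nu\bigl(D\cap(g\gamma)^{-1}B\bigr)$.
Tonelli's theorem gives
\begin{equation}\label{eq:unfold}
  \int_F\nu(g^{-1}B)\,d\mu(g)
  =\int_G\nu(D\cap g^{-1}B)\,d\mu(g)
  =\int_D\mu\{g;\ gx\in B\}\,d\nu(x).
\end{equation}

First let $\nu=\vol$, and let $B$ be a closed ball. The set
$K=\{g;\ gB\cap B\ne\emptyset\}$ is compact, and each set $\{g;\ gx\in B\}$
is contained in a right translate of~$K$. So~\eqref{eq:unfold} yields
$\mu(F)\vol(B)\le\mu(K)\vol(M)<\infty$, and we can normalize $\mu(F)=1$. For
$h\in G$, the right Haar measure $\mu(h\,\cdot\,)$ is a multiple of~$\mu$.
Since $hF$ is another fundamental domain, $\mu(hF)=\mu(F)$, and the multiple
is~$1$. Thus $\mu$ is also left invariant, and $\mu|_F$ defines a
$G$-invariant probability measure on~$G/\Gamma$.

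Now let $B=E$. Every set $\{g;\ gx\in E\}$ is a fundamental domain for the
left action of~$\Lambda$ on~$G$, so its measure~$\kappa$ does not depend
on~$x$. Hence~\eqref{eq:unfold} reads
$\int_{G/\Gamma}\nu(g^{-1}E)\,dg=\kappa\cdot\nu(D)$. The case $\nu=\vol$
shows that $\kappa=\vol(N)/\vol(M)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Let $c$ be a Lipschitz fundamental cycle of~$M$ with $\abs c_1<\infty$. By
symmetry, it suffices to find a Lipschitz fundamental cycle of~$N$ of norm
at most $\abs c_1\cdot\vol(N)/\vol(M)$.

Choose a rounding $r\colon U\to T$ for~$N$, and put
$R=\sqrt2\,\Lip(c)+2b$. By Lemma~\ref{lem:round}, for every $g\in G$ the
chain
\[ c_g:=r_\#(g\tilde c) \]
is a fundamental cycle of~$U$ supported on~$A^n_R$. It depends only
on~$g\Gamma$, and $c_{\lambda g}=\lambda c_g$ for $\lambda\in\Lambda$. Each
coefficient~$c_g(\tau)$ is a Borel function of~$g$: it is the sum
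of~$\tilde c(\sigma)$ over those~$\sigma$, in the countable support
of~$\tilde c$, that satisfy $r(g\sigma(e_j))=\tau(e_j)$ for all~$j$.

Let $T_0\subset T$ be a set of representatives of the $\Lambda$-orbits. Then
$E:=r^{-1}(T_0)$ is a fundamental domain for~$\Lambda$ with $r(E)\subset T_0$.
Let $\nu$ be the measure on~$U$ that receives the mass
$\abs{\tilde c(\sigma)}$ at~$\sigma(e_0)$ from each simplex~$\sigma$. It is
$\Gamma$-invariant and locally finite, and $\nu(D)=\abs c_1$
by~\eqref{eq:norm}. The first vertex of $r_\#(g\sigma)$ lies in~$T_0$
exactly when $\sigma(e_0)\in g^{-1}E$. Therefore
Lemma~\ref{lem:transport} gives
\begin{equation}\label{eq:estimate}
  \sum_{\tau(e_0)\in T_0}\int_{G/\Gamma}\abs{c_g(\tau)}\,dg
  \le\int_{G/\Gamma}\nu(g^{-1}E)\,dg
  =\frac{\vol(N)}{\vol(M)}\cdot\abs c_1.
\end{equation}

In particular, $g\mapsto c_g(\tau)$ is integrable if $\tau(e_0)\in T_0$, and
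then for all $\tau\in A^n_R$ by equivariance. By Lemma~\ref{lem:average},
\[ z:=\int_{G/\Gamma}c_g\,dg \]
is a fundamental cycle of~$U$ supported on~$A^n_R$. It is
$\Lambda$-invariant because the measure is. So $z$ is the lift of a
Lipschitz fundamental cycle of~$N$. The norm of that cycle is
$\sum_{\tau(e_0)\in T_0}\abs{z(\tau)}$, which is bounded
by~\eqref{eq:estimate}.
\end{proof}

\section{The volume estimate for the domain}\label{sec:volume}

\noindent
Here we replace the rounding by a partition of unity with small derivative.
This is a form of Gromov's smoothing technique~\cite[Section~2]{gromov},
written with the forms of Whitney~\cite{whitney}. All straightening takes
place in the target, so no upper curvature bound on the domain is needed.

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
Let $X$ be the universal cover of~$N$, and let $\tilde f\colon X\to U$ be a
lift of~$f$ to the universal cover of~$M$. It is $L$-Lipschitz for some~$L$,
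and equivariant with respect to $f_*\colon\pi_1(N)\to\pi_1(M)$. Choose a
rounding $r\colon U\to T$ for~$M$ with $b\le1$.

\emph{The partition of unity.} For $t\in T$ and $x\in X$ put
\[ \psi_t(x):=\int_{(r\circ\tilde f)^{-1}(t)}\max\bigl(1-d(x,y),0\bigr)\,dy,
   \qquad \psi:=\sum_t\psi_t,\qquad \phi_t:=\psi_t/\psi. \]
The integrand is $1$-Lipschitz in~$x$, and near a given~$x$ it is smooth for
almost every~$y$, because cut loci and spheres are null sets. So these
functions are~$C^1$ by dominated convergence. The~$\phi_t$ form an
equivariant partition of unity, and $d(t,\tilde f(x))\le L+1$ on the support
of~$\phi_t$. At~$x$ we have $\sum_t\abs{d\psi_t}\le\vol B(x,1)$ and
$\psi\ge\frac12\vol B(x,\frac12)$. Hence
\[ \sum_t\abs{d\phi_t}\le\frac2\psi\sum_t\abs{d\psi_t}
   \le4\cdot\frac{\vol B(x,1)}{\vol B(x,1/2)}\le K_n, \]
where $K_n$ depends only on~$n$ by the Bishop--Gromov inequality.

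\emph{The chain map.} Choose a smooth triangulation of~$N$ whose lifted
simplices have diameter at most~$1$, and order its vertices. For a lifted
$k$-simplex~$\sigma$ define the finite chain
\[ \Psi(\sigma):=\sum_{t_0,\dots,t_k\in T}
   \Bigl(\int_\sigma\phi_{t_0}\,d\phi_{t_1}\wedge\dots\wedge d\phi_{t_k}\Bigr)
   \cdot[t_0,\dots,t_k], \]
which is supported on~$A^k_{2L+2}$. In $\partial\Psi(\sigma)$, the faces
that omit~$t_i$ with $i\ge1$ contribute nothing, since $\sum_td\phi_t=0$.
The faces that omit~$t_0$ contribute $\Psi(\partial\sigma)$, by
$\sum_t\phi_t=1$ and Stokes' formula. So $\Psi$ is an equivariant,
augmentation-preserving chain map from the simplicial chains of~$X$ to the
singular chains of~$U$.

Let $Q(\sigma)$ be the convex hull of the closed $(L+1)$-neighborhood of the
image of $\tilde f\circ\sigma$. These sets are contractible, depend
equivariantly on~$\sigma$, and shrink when $\sigma$ is replaced by a face.
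Both $\Psi(\sigma)$ and $\tilde f\circ\sigma$ lie in~$Q(\sigma)$. Since
$\pi_1(N)$ acts freely on the simplices, the acyclic carrier theorem gives
an equivariant chain homotopy~$H$ between $\Psi$ and~$\tilde f_\#$ such that
$H(\sigma)$ lies in~$Q(\sigma)$.

\emph{The estimate.} The set $Q(\sigma)$ lies within distance $2L+1$ of
$\tilde f(\sigma(e_0))$, and $f$ is proper. Hence $\Psi$ and $H$ induce maps
from the locally finite simplicial chains of~$N$ to the locally finite
singular chains of~$M$. If $c=\sum\pm\sigma$ is the fundamental cycle of the
triangulation, then $\Psi(c)$ is thus a Lipschitz cycle representing
$\deg f\cdot[M]$. For an $n$-simplex~$\sigma$,
\[ \abs{\Psi(\sigma)}_1
   \le\int_\sigma\Bigl(\sum_t\abs{d\phi_t}\Bigr)^{n}d{\vol}
   \le K_n^{\,n}\vol(\sigma). \]
Summing over the triangulation gives
$\abs{\deg f}\cdot\lipvol M\le K_n^{\,n}\vol(N)$.
\end{proof}

\section{Vanishing of the ordinary simplicial volume}\label{sec:vanishing}

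\noindent
Let $C^{\ell^1}_*$ denote the $\ell^1$-completion of the singular chain
complex. We use Gromov's mapping theorem in its homological
form~\cite[Section~5]{loeh}: \emph{a map between spaces of the homotopy type
of connected countable CW-complexes that induces an isomorphism on~$\pi_1$
also induces an isomorphism on the homology of~$C^{\ell^1}_*$.} The idea of
spreading an $\ell^1$-chain along a collar comes from L\"oh's finiteness
criterion~\cite[Section~6]{loeh}.

\begin{proposition}\label{prop:collar}
Let $W$ be a compact $n$-manifold with non-empty, connected boundary such
that $\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism. Then the interior
of~$W$ has simplicial volume zero.
\end{proposition}

\begin{proof}
By the mapping theorem, $C^{\ell^1}_*(W)/C^{\ell^1}_*(\partial W)$ is
acyclic. So a finite relative fundamental cycle~$z$ of~$(W,\partial W)$ can
be written as
\[ z=\partial a+w,\qquad a\in C^{\ell^1}_{n+1}(W),\quad
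   w\in C^{\ell^1}_n(\partial W). \]
Let $\epsilon>0$. Moving finite partial sums of~$\partial a$ and~$w$ to the
left-hand side replaces~$z$ by another finite relative fundamental cycle. We
may therefore assume that $\abs z_1\le\epsilon$ and $\abs w_1\le\epsilon$.

Put $w_0=w$. For $k\ge1$, delete finitely many terms of~$w$ to obtain~$w_k$
with $\abs{w_k}_1\le2^{-k}\epsilon$. Then
$y_k:=\partial w_k=\partial z-\partial(w-w_k)$ is a \emph{finite} cycle
in~$\partial W$, and $\abs{y_k}_1\le(n+1)2^{-k}\epsilon$.

Identify the interior of~$W$ with $W\cup(\partial W\times[0,\infty))$. Let
$i_k$ be the inclusion of~$\partial W$ at height~$k$, and let $P_k$ be the
prism operator between the heights $k$ and~$k+1$. The chain
\[ c:=z+\sum_{k\ge0}\bigl(P_ky_k-i_{k+1}(w_k-w_{k+1})\bigr) \]
is locally finite. The $k$-th summand has boundary
$i_{k+1}y_{k+1}-i_ky_k$, and $\partial z=i_0y_0$, so $c$ is a cycle. It is
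fundamental because it differs from~$z$ only in the collar. Finally,
$\abs{P_ky_k}_1\le n\abs{y_k}_1$ gives
$\abs c_1\le\bigl(2n(n+1)+5\bigr)\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Passing to the orientation cover if necessary, we may assume that
$\Gamma\bs X$ is oriented. By Borel and Serre~\cite[\S\S8--9]{borelserre},
it is the interior of a compact manifold with boundary $W=\Gamma\bs\bar X$.
Here $\bar X$ is contractible, $\Gamma$ acts freely and properly on it, and
$\partial\bar X$ is homotopy equivalent to a wedge of spheres of dimension
$q-1$, where $q$ is the $\bbQ$-rank. Since $q\ge3$, the space
$\partial\bar X$ is simply connected. Hence $\partial W$ is connected and
$\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism, so
Proposition~\ref{prop:collar} applies.
\end{proof}

\end{document}
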